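\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gb}{\overline{\mathcal{G}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Cf}{\mathsf{S}}
\newcommand{\X}{\mathsf{X}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\sy}{\mathsf{y}}
\newcommand{\bb}{\mathsf{b}}
\newcommand{\dmu}{\mathsf{d}^{\mu}}
\newcommand{\muone}{\mu^{[1]}}
\newcommand{\upr}{\mathsf{upr}}
\newcommand{\lwr}{\mathsf{lwr}}
\newcommand{\lab}{\mathfrak{l}}
\newcommand{\Dc}{\mathcal{D}_{\circ}^{\mu}}
\newcommand{\Db}{\mathcal{D}_{\circ\mathrm{b}}}
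\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{A short proof of the uniqueness of Dirichlet forms\\
for infinite systems of interacting Brownian motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A random point field $\mu$ carries three natural gradient Dirichlet forms: the upper form, the lower form, and the form defined by weak derivatives. Kawamoto, Osada and Tanemura proved that they coincide when weak solutions of the associated infinite-dimensional stochastic differential equation are unique in law. We give a short, self-contained proof of this theorem. We show by one argument that the stationary Markov process of each of these forms solves the equation. The argument needs no quasi-regularity, no labeled Dirichlet forms and no finite-volume dynamics, and it dispenses with the quasi-Gibbs and cut-off assumptions of the original theorem. In a separate section we also recover the convergence of the reflecting dynamics for almost every initial configuration.
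\end{abstract}

{\small\tableofcontents}

\section{Introduction}\label{s:1}

Interacting Brownian motions in $\R^d$ with equilibrium state $\mu$ are described by the infinite-dimensional stochastic differential equation (ISDE)
\begin{equation}\label{isde}
dX_t^i=dB_t^i+\bb(X_t^i,\X_t^{\diamond i})\,dt\quad(i\in\N),
\qquad \X_t^{\diamond i}=\sum_{j\ne i}\delta_{X_t^j},
\end{equation}
where $2\bb$ is the logarithmic derivative of $\mu$. The energy of the unlabeled process $\X_t=\sum_i\delta_{X^i_t}$ is
\[
\E(f,g)=\frac12\int\sum_i\nabla_{x_i}f\cdot\nabla_{x_i}g\;d\mu ,
\]
and there are three natural choices of domain. The upper domain $\D^{\upr}$, introduced by H.~Osada \cite{O96}, is the closure of the local smooth functions. The lower domain $\D^{\lwr}$ comes from systems reflected in large balls, as in Lang's construction \cite{Lang}. The domain $\D^+$ consists of the functions with a square integrable weak gradient. One has $\D^{\upr}\subset\D^{\lwr}\subset\D^+$, and the question is whether
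\begin{equation}\label{goal}
(\E^{\upr},\D^{\upr})=(\E^{\lwr},\D^{\lwr})=(\E^+,\D^+).
\end{equation}

Tanemura \cite{Tan} derived the first equality for hard-core Brownian balls from uniqueness for their stochastic equation. Kawamoto, Osada and Tanemura \cite[Theorem 3.2]{KOT} proved \eqref{goal} for a general class of random point fields, provided that weak solutions of \eqref{isde} with two regularity properties are unique in law. Our purpose is to give a short proof of their theorem.

The proof in \cite{KOT} treats the three forms by three different methods. For the upper form it uses the quasi-regularity theorem of \cite{O96}, the coupled sequence of $m$-labeled Dirichlet forms of \cite{O10}, and the ISDE representation of \cite{O12}. For the lower form it starts from reflecting SDEs, disintegrates them over the exterior configuration and the tail $\sigma$-field, and passes to a fourfold limit with cut-off drifts. The form $\E^+$ is then identified with the lower form in each finite volume. Reflecting approximations and uniqueness of solutions are used again for Coulomb fields in \cite{OO}. Recently S.~Osada \cite{SO} solved \eqref{isde} for the upper form under much weaker assumptions, again through $m$-labeled forms.

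We keep the strategy of \cite{Tan,KOT}, which is to obtain a solution from each form and then apply uniqueness. What changes is the construction of the solutions. Take any Dirichlet form between the upper form and $\E^+$, and realize its stationary Markov process by Kolmogorov's extension theorem. Then:
\begin{enumerate}
\item The paths are continuous and free of collisions. To see this we need only test functions from $\D^{\upr}$, where all the forms agree.
\item The position of an isolated particle is locally a linear statistic of the configuration. Hence the martingale problem for linear statistics gives \eqref{isde} along each trajectory.
\item Time reversal cancels the drift. The resulting Gaussian bound shows that no particle escapes to infinity or arrives from there.
\end{enumerate}
These steps use only standard martingale theory and apply to all three forms at once.

Several ingredients have earlier sources. The weak Sobolev space as a maximal Dirichlet form is studied in \cite{AKR,Eb}. That the semigroups of all Markovian extensions satisfy the same forward equation is the starting point of \cite{ABR}. That a logarithmic derivative gives $W^{1,1}_{\mathrm{loc}}$ conditional densities, and hence closability, is due to S.~Osada \cite{SO}. Cancellation by time reversal is due to Lyons and Zheng \cite{LZ}; it was applied to non-explosion by Takeda \cite{Tak} and to tagged particles in \cite{O10,KOT}. We prove what we need of each.

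Section~\ref{s:2} introduces the forms and the assumptions, and Section~\ref{s:3} states the results. Section~\ref{s:4} constructs the solutions, and Section~\ref{s:5} deduces \eqref{goal}. Section~\ref{s:6}, which is not needed for \eqref{goal}, proves the convergence statement of \cite[Theorem 3.1]{KOT}. Section~\ref{s:7} contains remarks and a question.

\section{Preliminaries}\label{s:2}

\subsection{The upper and lower forms}

Let $S\subset\R^d$ be a closed set with Lebesgue-null boundary, which is the closure of its connected interior $O$. Put $S_R=S\cap\{|x|\le R\}$ and $O_R=O\cap\{|x|<R\}$. Let $\Cf$ be the Polish space of locally finite point measures on $S$ with the vague topology, and write $\la\phi,\sx\ra=\int\phi\,d\sx$. A subset of $\Cf$ is relatively compact if $\sx(S_R)$ is bounded on it for every $R$.

Let $\mu$ be a probability measure on $\Cf$ with $\sx(S)=\infty$ a.s. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$. The reduced Campbell measure $\muone$ on $S\times\Cf$ is defined by
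\[
\int h\,d\muone=\int\sum_{x\in\sx}h(x,\sx-\delta_x)\,\mu(d\sx).
\]
A function $f$ on $\Cf$ is also regarded as the function $f(\delta_x+\sy)$ on $S\times\Cf$. Functions that agree $\mu$-a.e.\ then agree $\muone$-a.e.

Let $\D_\circ$ be the space of measurable functions on $\Cf$ that depend only on the particles in some $S_R$ and are smooth in the positions of the particles. Let $\Db$ consist of its bounded elements. For $f,g\in\D_\circ$ put $Df(x,\sy)=\nabla_xf(\delta_x+\sy)$ and
\[
\E(f,g)=\frac12\int_{S\times\Cf}Df\cdot Dg\,d\muone,\qquad
\E_R(f,g)=\frac12\int_{S_R\times\Cf}Df\cdot Dg\,d\muone .
\]
The space $\Dc=\{f\in\D_\circ\cap L^2(\mu);\ \E(f,f)<\infty\}$ is dense in $L^2(\mu)$, because its bounded elements form an algebra that contains $1$ and generates the Borel $\sigma$-field.

The upper form $(\E^{\upr},\D^{\upr})$ is the closure of $(\E,\Dc)$, and $(\E_R^{\lwr},\D_R^{\lwr})$ is the closure of $(\E_R,\Dc)$. Closability is part of Lemma~\ref{l:forms}. The forms $\E_R^{\lwr}$ increase with $R\in\N$. The lower form is $\E^{\lwr}(f,f)=\lim_R\E_R^{\lwr}(f,f)$, defined on the set $\D^{\lwr}$ of those $f\in\bigcap_R\D_R^{\lwr}$ for which the limit is finite.

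\subsection{Assumptions and the ISDE}

We keep the numbering of \cite{KOT}. Their assumptions \textbf{(A1)} (the quasi-Gibbs property) and \textbf{(A6)} (approximation of the drift by cut-off coefficients) are not needed, nor is the first half of their \textbf{(A4)}. The following are in force throughout.

\medskip\noindent\textbf{(A2)} $\mu$ has locally integrable correlation functions $\rho^n$ of all orders.

\smallskip\noindent
We use only the existence of $\rho^1$ and the finiteness of $\int\sx(S_R)^2\,\mu(d\sx)$.

\medskip\noindent\textbf{(A3)} The set $\mathsf{N}$ of configurations with a multiple point or a point on $\partial S$ has capacity zero for the upper form.

\smallskip\noindent
By definition, this means that there are open sets $\mathsf{U}_n\supset\mathsf{N}$ and functions $u_n\in\D^{\upr}$ with
\begin{equation}\label{cap}
u_n\ge1\ \text{ a.e.\ on }\mathsf{U}_n,\qquad \E^{\upr}(u_n,u_n)+\|u_n\|^2\to0 .
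\end{equation}
In \cite{KOT} the assumption is given both in this form and in the equivalent form that the upper diffusion does not hit $\mathsf{N}$.

\medskip\noindent\textbf{(A4)} $\int_S\mathrm{Erf}\big((|x|-r)/T\big)\rho^1(x)\,dx<\infty$ for all $r,T\in\N$, where $\mathrm{Erf}(t)=(2\pi)^{-1/2}\int_t^\infty e^{-s^2/2}ds$.

\smallskip\noindent
Put $V(R)=\int\sx(S_R)\,\mu(d\sx)$. By \textbf{(A4)}, $V(R)\,\mathrm{Erf}(R/T)$ is bounded in $R$ for every $T$. Hence
\begin{equation}\label{growth}
\lim_{R\to\infty}V(R)e^{-cR^2}=0\quad\text{for every }c>0 .
\end{equation}

\medskip\noindent\textbf{(A5)} $\mu$ has a logarithmic derivative. That is, there is a Borel function $\dmu:S\times\Cf\to\R^d$, $\muone$-integrable on each $S_R\times\Cf$, such that
\[
\int(\nabla_x\varphi+\dmu\varphi)\,d\muone=0\quad\text{for all }\varphi\in C_0^\infty(O)\otimes\Db .
\]

Put $\bb=\frac12\dmu$. Fix a label, that is, a measurable map $\lab=(\lab^i)_{i\in\N}$ with $\sum_i\delta_{\lab^i(\sx)}=\sx$ for $\mu$-a.e.\ $\sx$. A \emph{family of weak solutions} is a measurable family $\{P_\sx\}$, defined for $\mu$-a.e.\ $\sx$, of laws of weak solutions $(\mathbf{X},\mathbf{B})$ of \eqref{isde} with $\mathbf{X}_0=\lab(\sx)$. The two regularity properties refer to $P=\int P_\sx\,\mu(d\sx)$.

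\medskip\noindent\textbf{($\mu$-AC)} For each $t>0$ the law of $\X_t$ is absolutely continuous with respect to $\mu$.

\smallskip\noindent\textbf{(NBJ)} For all $r,T\in\N$, a.s.\ only finitely many $X^i$ visit $S_r$ during $[0,T]$.

\subsection{Weak gradients and the form $\E^+$}

Let $U$ be $O$ or $O_R$. Let $\G(U)$ be the space of pairs $(f,v)\in L^2(\mu)\times L^2(U\times\Cf,\muone)^d$ such that
\begin{equation}\label{weak}
-\int f\,(\nabla_x\varphi+\dmu\varphi)\,d\muone=\int v\varphi\,d\muone
\quad\text{for all }\varphi\in C_0^\infty(U)\otimes\Db ,
\end{equation}
with absolutely convergent integrals. Let $\Gb(U)$ be its closure. A \emph{truncation} is a smooth function $\chi:\R\to\R$ whose derivative has compact support. Fix truncations $\chi_n$ with $0\le\chi_n'\le1$ and $\chi_n(t)=t$ on $[-n,n]$.

Let $\A(U)\subset\Dc$ be the algebra of functions $F=\psi(\la\phi_1,\cdot\ra,\dots,\la\phi_k,\cdot\ra)$ with $\phi_j\in C_0^\infty(U)$ and $\psi\in C_b^\infty(\R^k)$. For such $F$ define $LF\in L^1(\mu)$ by
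\[
LF(\sx)=\sum_{x\in\sx}\Big(\frac12\operatorname{div}_xDF+\bb\cdot DF\Big)(x,\sx-\delta_x).
\]

\begin{lemma}\label{l:weak}
(1) If $(f,v)\in\Gb(U)$ and $\chi$ is a truncation, then $(\chi(f),\chi'(f)v)\in\G(U)$.

\noindent(2) If $f\in\Dc$, then $(f,Df)\in\Gb(U)$.

\noindent(3) If $(g,v)\in\Gb(U)$ with $g$ bounded and $F\in\A(U)$, then $\frac12\int DF\cdot v\,d\muone=-\int g\,LF\,d\mu$.
\end{lemma}

\begin{proof}
Disintegrate $\muone(dx\,d\sy)=m_\sy(dx)\,\nu(d\sy)$ with $\nu$ finite and $m_\sy$ Radon. By \textbf{(A2)}, every $f\in L^2(\mu)$ is $\muone$-integrable on $K\times\Cf$ for compact $K\subset U$. Absolute convergence in \eqref{weak} thus means that $f\dmu$ is integrable there too. The algebra $\Db$ generates the Borel $\sigma$-field and $C_0^\infty(U)$ is separable. Given this integrability, \eqref{weak} is therefore equivalent to
\begin{equation}\label{fibre}
\nabla_x(fm_\sy)=(v+f\dmu)\,m_\sy\quad\text{as distributions on $U$, for $\nu$-a.e.\ }\sy .
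\end{equation}
In particular, \textbf{(A5)} gives $\nabla m_\sy=\dmu m_\sy$. The mollifications of $m_\sy$ are then locally bounded in $W^{1,1}$, hence relatively compact in $L^1_{\mathrm{loc}}$. So $m_\sy$ has a density $\varrho\in W^{1,1}_{\mathrm{loc}}(O)$ with $\nabla\varrho=\dmu\varrho$.

(1) First let $(f,v)\in\G(U)$. By \eqref{fibre}, $f\varrho\in W^{1,1}_{\mathrm{loc}}(U)$. For $\varepsilon>0$ put $f_\varepsilon=f\varrho/(\varrho+\varepsilon)$. The function $(a,c)\mapsto a\chi(c/a)$ is smooth with bounded gradient on $\{a>0\}$, so the Sobolev chain rule gives
\[
\nabla\big[(\varrho+\varepsilon)\chi(f_\varepsilon)\big]
=\big[\chi(f_\varepsilon)-f_\varepsilon\chi'(f_\varepsilon)\big]\dmu\varrho+\chi'(f_\varepsilon)(v+f\dmu)\varrho .
\]
As $\varepsilon\to0$, dominated convergence yields \eqref{fibre} for the pair $(\chi(f),\chi'(f)v)$. Identity \eqref{weak} for this pair extends to $(f,v)\in\Gb(U)$, by dominated convergence along an a.e.\ convergent approximating sequence.

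(2) The product rule gives \eqref{fibre} for $(\chi_n(f),\chi_n'(f)Df)$. Let $n\to\infty$.

(3) By (1), $(g,v)\in\G(U)$. Test \eqref{fibre} against the vector field $DF(\cdot,\sy)\in C_0^\infty(U)^d$ and integrate in $\sy$.
\end{proof}

If $(0,v)\in\Gb(U)$, then $(0,v)\in\G(U)$ by (1), and $v=0$ by \eqref{fibre}. Thus $\Gb(U)$ is the graph of a closed operator. It extends $D$ by (2), and we denote it by the same letter. Let $\D^+$ be its domain for $U=O$, and put
\[
\E^+(f,g)=\frac12\int Df\cdot Dg\,d\muone\qquad(f,g\in\D^+).
\]

\begin{remark}
In \cite{KOT}, $\D^+$ is defined by \eqref{weak} with $U=O$. A convention is needed there, because $f\dmu$ need not be locally integrable for $f\in L^2(\mu)$. Taking the closure supplies this convention and changes nothing else. Indeed, by Lemma~\ref{l:weak}(1), every $f\in\D^+$ satisfies \eqref{weak} when the left side is read as the limit over the truncations $\chi_n(f)$. By dominated convergence, it satisfies \eqref{weak} literally whenever that integral converges absolutely.
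\end{remark}

\begin{lemma}\label{l:forms}
The forms $\E^{\upr}$, $\E_R^{\lwr}$, $\E^{\lwr}$ and $\E^+$ are well-defined Dirichlet forms. Moreover $\D^{\upr}\subset\D^{\lwr}\subset\D^+$, and $\E^{\upr}$ and $\E^{\lwr}$ are restrictions of $\E^+$.
\end{lemma}

\begin{proof}
Since $\rho^1$ exists, $(S_R\setminus O_R)\times\Cf$ is $\muone$-null. So $\E$ and $\E_R$ are restrictions of the closed forms given by $\Gb(O)$ and $\Gb(O_R)$, and they are closable. The increasing limit $\E^{\lwr}$ is closed and extends $(\E,\Dc)$, hence it extends $\E^{\upr}$. Let $f\in\D^{\lwr}$. Its gradients on the sets $O_R$ are consistent, and they define $v$ with $\frac12\int|v|^2d\muone=\E^{\lwr}(f,f)$. By Lemma~\ref{l:weak}(1), $(\chi_n(f),\chi_n'(f)v)$ lies in every $\G(O_R)$, hence in $\G(O)$. Thus $(f,v)\in\Gb(O)$.

The chain rule shows that $\E^+$, $\E$ and $\E_R$ are Markovian. This property passes to closures \cite[Theorem 3.1.1]{FOT} and to increasing limits.
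\end{proof}

\section{Statements of the main results}\label{s:3}

\begin{theorem}\label{t:1}
Assume \textbf{(A2)}--\textbf{(A5)}. Let $\D^{\upr}\subset\D\subset\D^+$ be such that $(\E^+,\D)$ is a Dirichlet form, and let $\{T_t\}$ be its semigroup. Then there is a family $\{P_\sx\}$ of weak solutions of \eqref{isde} satisfying \textbf{($\mu$-AC)} and \textbf{(NBJ)}, whose particles stay in $O$ and never collide. Under $\int P_\sx\,\mu(d\sx)$ the unlabeled process is a stationary Markov process with semigroup $\{T_t\}$. In particular, for $f\in L^2(\mu)$ and $t\ge0$,
\begin{equation}\label{assoc}
T_tf(\sx)=E_\sx[f(\X_t)]\quad\text{for $\mu$-a.e.\ }\sx .
\end{equation}
\end{theorem}

The next theorem is \cite[Theorem 3.2]{KOT}, without \textbf{(A1)} and \textbf{(A6)}.

\begin{theorem}\label{t:2}
Assume \textbf{(A2)}--\textbf{(A5)}. Suppose that any two families of weak solutions of \eqref{isde} satisfying \textbf{($\mu$-AC)} and \textbf{(NBJ)} give $\mathbf{X}$ the same law for $\mu$-a.e.\ $\sx$. Then
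\[
(\E^{\upr},\D^{\upr})=(\E^{\lwr},\D^{\lwr})=(\E^+,\D^+).
\]
\end{theorem}

Let $P^R_\sx$ be the law of the labeled reflecting dynamics in $S_R$ started from $\lab(\sx)$. We use only its defining properties: the paths are continuous, the particles outside $S_R$ do not move, and under $\int P^R_\sx\,\mu(d\sx)$ the unlabeled process is Markov with the semigroup of $\E_R^{\lwr}$.

\begin{theorem}\label{t:3}
Assume \textbf{(A2)}--\textbf{(A5)}, and let $P^\infty_\sx$ be the law of $\mathbf{X}$ given by Theorem~\ref{t:1} for $\D=\D^{\lwr}$. Then for $\mu$-a.e.\ $\sx$, $P^R_\sx\to P^\infty_\sx$ weakly on $C([0,\infty);S^\N)$ as $R\to\infty$ in $\N$.
\end{theorem}

Theorems~\ref{t:1} and~\ref{t:3} together contain \cite[Theorem 3.1]{KOT}. The resolvent formula stated there is the Laplace transform of \eqref{assoc}.

\section{Proof of Theorem \ref{t:1}}\label{s:4}

Since $1\in\D$ has zero energy, $T_t1=1$. Kolmogorov's extension theorem gives a stationary Markov process $(\X_t)_{t\ge0}$ in $\Cf$ with marginal law $\mu$ and semigroup $\{T_t\}$. Write $P$ for the underlying probability. As $T_t$ is symmetric, $(\X_{h-t})_{0\le t\le h}$ has the same law as $(\X_t)_{0\le t\le h}$. As $\{T_t\}$ is strongly continuous, $\X$ is continuous in probability, and we may take it jointly measurable.

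Let $F\in\A(O)$ and let $g$ be bounded. For $t>0$, $T_tg$ is a bounded element of $\D$, so Lemma~\ref{l:weak}(3) gives
\[
\frac{d}{dt}(F,T_tg)=-\E^+(F,T_tg)=\int LF\;T_tg\,d\mu .
\]
Hence $T_tF-F=\int_0^tT_sLF\,ds$ in $L^1(\mu)$, and therefore
\begin{equation}\label{mp}
M^{[F]}_t=F(\X_t)-F(\X_0)-\int_0^tLF(\X_s)\,ds\quad\text{is a martingale.}
\end{equation}

Let $W_1,W_2,\dots$ enumerate the open balls with rational center and radius whose closed concentric doubles $W_n^*$ lie in $O$. Choose smooth $\theta_n$ with $1_{W_n}\le\theta_n\le1_{W_n^*}$, and put $F_n=\arctan\la\theta_n,\cdot\ra$. The functions $F_n\in\A(O)$ are continuous and separate the points of $\Cf\setminus\mathsf{N}$.

\subsection{Continuity and non-collision}

Fix $T\in\N$, and let $\mathbb{T}$ be the set of dyadic rationals in $[0,T]$. The next inequality is of Kipnis--Varadhan type \cite{KV}. We prove it with the discrete Lyons--Zheng decomposition used in \cite{NPSS}.

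\begin{lemma}\label{l:kv}
For $u\in\D$ we have $E\big[\sup_{t\in\mathbb{T}}|u(\X_t)-u(\X_0)|^2\big]\le25\,T\,\E^+(u,u)$.
\end{lemma}

\begin{proof}
Let $h=2^{-n}$ with $n\ge1$. For odd $k$ with $0<k<T/h$ put
\[
\xi_k^\pm=u(\X_{(k\pm1)h})-T_hu(\X_{kh}),
\qquad\text{so that}\qquad
u(\X_{2jh})-u(\X_0)=\sum_{k<2j}(\xi^+_k-\xi^-_k).
\]
The $\xi_k^+$ are martingale differences, and so are the $\xi_k^-$ in the reverse order. Each sequence has $T/(2h)$ terms, each of variance $(u,u-T_{2h}u)\le2h\,\E^+(u,u)$. Put $\sigma^2=T\E^+(u,u)$. By Doob's inequality, $\max_j|\sum_{k<2j}\xi^+_k|$ has $L^2$-norm at most $2\sigma$. Writing $\sum_{k<2j}\xi_k^-$ as the full sum minus a tail gives the bound $3\sigma$ for $\xi^-$. Let $n\to\infty$.
\end{proof}

\begin{lemma}\label{l:cont}
$\X$ has a modification with continuous paths in $\Cf\setminus\mathsf{N}$.
\end{lemma}

\begin{proof}
Let $\mathsf{K}$ be the closure of $\{\X_t;\ t\in\mathbb{T}\}$. For $\phi\in C_0^\infty(\R^d)$ with $\phi\ge1_{S_R}$, the function $\la\phi,\cdot\ra$ lies in $\Dc$ by \textbf{(A2)}. Lemma~\ref{l:kv} applied to these functions shows that $\mathsf{K}$ is a.s.\ compact. Applied to the functions in \eqref{cap}, it gives
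\[
P(\X_t\in\mathsf{U}_n\text{ for some }t\in\mathbb{T})\le E\Big[\sup_{t\in\mathbb{T}}u_n(\X_t)^2\Big]\to0 .
\]
The sets $\mathsf{U}_n$ are open, so $\mathsf{K}\cap\mathsf{N}=\emptyset$ a.s. Thus $(F_n)_{n\in\N}$ embeds $\mathsf{K}$ homeomorphically in $\R^\N$. It now suffices to show that, for $F=F_n$, the map $t\mapsto F(\X_t)$ on $\mathbb{T}$ a.s.\ extends continuously to $[0,T]$. The resulting $\mathsf{K}$-valued extension of $\X$ is a modification, by continuity in probability.

By \eqref{mp} and martingale regularization, $F(\X_t)$ a.s.\ has one-sided limits along $\mathbb{T}$ at every point. As in \cite{BE}, the chain rule excludes jumps. Indeed, $(a-b)^4=4(a^3-b^3)(a-b)-3(a^2-b^2)^2$, so
\[
\lim_{h\to0}\frac1{2h}E\big[|F(\X_h)-F(\X_0)|^4\big]=4\E(F^3,F)-3\E(F^2,F^2)=0 .
\]
By stationarity, $\sum_{k<T/h}|F(\X_{(k+1)h})-F(\X_{kh})|^4\to0$ in $L^1$ as $h=2^{-m}\to0$. It converges a.s.\ along a subsequence, which rules out a jump.
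\end{proof}

From now on $\X$ is this modification, and $\{\F_t\}$ is the usual augmentation of its filtration. For $\phi\in C_0^\infty(O)$ put
\[
M^\phi_t=\la\phi,\X_t\ra-\la\phi,\X_0\ra-\int_0^t\sum_{x\in\X_s}\Big\{\frac12\Delta\phi(x)+\bb(x,\X_s-\delta_x)\cdot\nabla\phi(x)\Big\}ds .
\]
Apply \eqref{mp} to $\psi(\la\phi_1,\cdot\ra,\la\phi_2,\cdot\ra)$, where $\psi(z)$ equals $z_1$, $z_2$ or $z_1z_2$ on a large ball, and stop on leaving that ball. With It\^o's product rule, this shows that the $M^\phi$ are continuous local martingales with
\begin{equation}\label{bracket}
[M^{\phi_1},M^{\phi_2}]_t=\int_0^t\la\nabla\phi_1\cdot\nabla\phi_2,\X_s\ra\,ds .
\end{equation}

\subsection{The equation along a trajectory}

A \emph{trajectory} is a continuous curve $\gamma$, defined on an interval, such that $\gamma_t$ is an atom of $\X_t$ for each $t$. Let $x$ be an atom of $\X_t$, and take a closed ball centered at $x$ that contains no other atom. By vague continuity, $\X_s$ has exactly one atom in this ball for $s$ near $t$, and that atom is continuous in $s$. Hence exactly one maximal trajectory $\gamma$ passes through $(t,x)$, and its interval is open in $[0,\infty)$. Moreover,
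\begin{equation}\label{escape}
|\gamma_s|\to\infty\quad\text{as $s$ tends to a finite endpoint $\tau$ not in the interval.}
\end{equation}
Otherwise a limit point would be an atom of $\X_\tau$, and the trajectory through it would extend $\gamma$.

Let $X^i$ be the maximal trajectory through $(0,\lab^i(\X_0))$, and let $[0,\zeta_i)$ be its interval. Put $X^i_t=\infty$ for $t\ge\zeta_i$, so that $X^i$ is continuous in $\R^d\cup\{\infty\}$. It is adapted: a trajectory on $[0,t]$ with a given starting point is the unique solution of a Borel condition on $\X|_{[0,t]}$, so the Lusin--Souslin theorem applies. By stationarity,
\[
E\int_0^T\sum_{x\in\X_t,\ |x|\le R}|\bb(x,\X_t-\delta_x)|\,dt=T\int_{S_R\times\Cf}|\bb|\,d\muone<\infty .
\]
So a.s.\ the drift is integrable along every trajectory on a compact interval.

\begin{lemma}\label{l:sde}
There are continuous $\R^d$-valued martingales $B^i$ with $[B^{i,k},B^{j,l}]_t=\delta_{ij}\delta_{kl}\,(t\wedge\zeta_i)$ such that
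\begin{equation}\label{sde}
B^i_t=X^i_t-X^i_0-\int_0^t\bb(X^i_s,\X_s-\delta_{X^i_s})\,ds\qquad(t<\zeta_i).
\end{equation}
\end{lemma}

\begin{proof}
Let $M^n=(M^{x_1\theta_n},\dots,M^{x_d\theta_n})$, and let
\[
J_n^i=\{t\ge0;\ X^i_t\in W_n,\ \X_t(W_n^*)=1\}.
\]
These random sets are predictable and open in $[0,\infty)$, and $\bigcup_nJ^i_n=[0,\zeta_i)$. On an interval contained in $J_n^i$, the process $M^n$ has the same increments as the right side of \eqref{sde}. Distinct trajectories do not meet, so \eqref{bracket} gives
\begin{equation}\label{local}
d[M^{n,k},M^{m,l}]_t=\delta_{ij}\delta_{kl}\,dt\quad\text{on }J_n^i\cap J_m^j .
\end{equation}
Let $H_n^i$ be the indicator of $J_n^i\setminus\bigcup_{m<n}J_m^i$, and define $B^i=\sum_n\int H_n^i\,dM^n$. By \eqref{local} the series converges in $L^2$, and the $B^i$ have the stated brackets. Also by \eqref{local}, the bracket of $B^i-M^n$ does not grow on $J_n^i$. A continuous local martingale is a.s.\ constant on every interval where its bracket is constant \cite[Proposition IV.1.13]{RY}. Hence the difference of the two sides of \eqref{sde} is locally constant on $[0,\zeta_i)$. It vanishes at $t=0$.
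\end{proof}

\subsection{Non-explosion and non-entering}

\begin{lemma}\label{l:cross}
Let $T\in\N$. The probability that some trajectory visits both $S_{R/2}$ and $S\setminus S_R$ during $[0,T]$ tends to $0$ as $R\to\infty$.
\end{lemma}

\begin{proof}
A trajectory $\gamma$ on $[0,h]$ is a piece of some $X^i$, and then
\[
\beta(\gamma):=\gamma_h-\gamma_0-\int_0^h\bb(\gamma_t,\X_t-\delta_{\gamma_t})\,dt=B^i_h .
\]
The exponential martingale inequality gives $P(|B^i_h|>a\mid\F_0)\le2d\,e^{-a^2/(2dh)}$. Summing over the particles that start in $S_R$, we obtain
\[
P\big(\text{some trajectory on $[0,h]$ has $\gamma_0\in S_R$ and $|\beta(\gamma)|>a$}\big)\le2d\,V(R)\,e^{-a^2/(2dh)}.
\]
The same bound holds for the process $(\X_{h-t})_{0\le t\le h}$, whose trajectories are $\hat\gamma_t=\gamma_{h-t}$. The drift integrals of $\gamma$ and $\hat\gamma$ are equal, so $\beta(\gamma)-\beta(\hat\gamma)=2(\gamma_h-\gamma_0)$. With stationarity this gives, for all $s\ge0$,
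\begin{equation}\label{gauss}
P\big(\text{some trajectory $\gamma:[s,s+h]\to S_R$ has $|\gamma_{s+h}-\gamma_s|>a$}\big)\le4d\,V(R)\,e^{-a^2/(2dh)}.
\end{equation}

We finish by Kolmogorov's chaining argument. Let $\varepsilon=1/(3T+33)$, $c=\varepsilon^2/(4d)$ and $R\ge1$. For each $n\ge0$, apply \eqref{gauss} with $a=\varepsilon R\,2^{-n/4}$ to the $T2^n$ dyadic intervals of length $h=2^{-n}$ in $[0,T]$. The union of these events has probability at most
\[
4dT\,V(R)\sum_{n\ge0}2^ne^{-2cR^22^{n/2}}\le4dT\,V(R)e^{-cR^2}\sum_{n\ge0}2^ne^{-c2^{n/2}},
\]
which tends to $0$ by \eqref{growth}. An interval $[s,t]\subset[0,T]$ with dyadic endpoints is a union of at most $T$ dyadic intervals of length $1$ and at most two of each smaller length. Outside the above events, every trajectory $\gamma:[s,t]\to S_R$ therefore satisfies
\[
|\gamma_t-\gamma_s|\le\varepsilon R\Big(T+2\sum_{n\ge1}2^{-n/4}\Big)\le\varepsilon R\,(T+11)=R/3 .
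\]
By continuity this holds for arbitrary endpoints. But a trajectory that visits both $S_{R/2}$ and $S\setminus S_R$ has a piece in $S_R$ with displacement at least $R/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
By Lemma~\ref{l:cross}, a.s.\ for each $T$ there are arbitrarily large $R\in\N$ for which no such crossing occurs. Hence every trajectory is bounded on bounded time intervals. By \eqref{escape}, every maximal trajectory is then defined on all of $[0,\infty)$. So $\zeta_i=\infty$ for all $i$, and $\X_t=\sum_i\delta_{X^i_t}$ for all $t$. By L\'evy's theorem the $B^i$ are independent $\{\F_t\}$-Brownian motions, and \eqref{sde} is \eqref{isde}.

For such an $R\ge2r$, every particle that visits $S_r$ during $[0,T]$ starts in $S_R$. This gives \textbf{(NBJ)}. Condition \textbf{($\mu$-AC)} holds because $\X_t$ has law $\mu$.

Finally, let $P_\sx$ be the regular conditional law of $(\mathbf{X},\mathbf{B})$ given $\X_0=\sx$. The increments of $\mathbf{B}$ after time $s$ are independent of $\F_s\supset\sigma(\X_0)$. So for $\mu$-a.e.\ $\sx$, $\mathbf{B}$ remains a Brownian motion under $P_\sx$ in the filtration of $(\mathbf{X},\mathbf{B})$. Thus $\{P_\sx\}$ is the required family.
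\end{proof}

\section{Proof of Theorem \ref{t:2}}\label{s:5}

By Lemma~\ref{l:forms}, Theorem~\ref{t:1} applies to $\D=\D^{\upr}$, $\D^{\lwr}$ and $\D^+$. By hypothesis, the three families of solutions give $\mathbf{X}$ the same law for $\mu$-a.e.\ $\sx$. By \eqref{assoc} the three semigroups are equal, and hence so are the forms. \qed

\section{Proof of Theorem \ref{t:3}}\label{s:6}

Monotone convergence of forms gives convergence of resolvents in $L^2(\mu)$. To reach almost every initial configuration we use a maximal inequality. Its proof follows the classical method of linearizing a maximal function and estimating the square of the adjoint; compare \cite{Stein}.

\begin{lemma}\label{l:max}
Let $I\ge A_1\ge A_2\ge\dots\ge0$ be symmetric operators on $L^2(\mu)$, ordered as quadratic forms, with strong limit $A$. Suppose that each $A_n$ maps non-negative functions to non-negative functions. Then for $f\in L^2(\mu)$,
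\[
\big\|\sup_n|A_nf|\big\|^2\le4(f,A_1f)\qquad\text{and}\qquad A_nf\to Af\quad\mu\text{-a.e.}
\]
\end{lemma}

\begin{proof}
Let $C$ be $0$ or $A$, and put $C_n=A_n-C$. For $\mathbf{g}=(g_1,\dots,g_N)\in L^2(\mu)^N$ put $s_k=g_1+\dots+g_k$. Let $Z_k=C_k-C_{k+1}\ge0$ for $k<N$, and $Z_N=C_N\ge0$. Then
\[
Q_C(\mathbf{g}):=\sum_{m,n}(g_m,C_{m\vee n}g_n)=\sum_k(s_k,Z_ks_k),\qquad\sum_nC_ng_n=\sum_kZ_ks_k .
\]
Since $\sum_kZ_k=C_1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
\sum_n(f,C_ng_n)\le(f,C_1f)^{1/2}\,Q_C(\mathbf{g})^{1/2}.
\end{equation}
Put $|\mathbf{g}|=(|g_n|)_n$ and $g=\sum_n|g_n|$. The positivity hypothesis and \eqref{cs} with $C=0$ give
\[
Q_C(\mathbf{g})\le Q_0(\mathbf{g})\le Q_0(|\mathbf{g}|)\le2\sum_n(g,A_n|g_n|)\le2\|g\|\,Q_0(|\mathbf{g}|)^{1/2}.
\]
Hence $Q_C(\mathbf{g})\le4\|g\|^2$. Now let $g_n=C_nf$ on the set where $n$ is the first index maximizing $|C_nf|$ among $n\le N$, and $g_n=0$ elsewhere. Then $g=\max_{n\le N}|C_nf|$, and the left side of \eqref{cs} equals $\|g\|^2$. Thus $\|g\|^2\le4(f,C_1f)$. With $C=0$ and $N\to\infty$ this is the first claim. With $C=A$ and the sequence started at $m$, it gives
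\[
\big\|\sup_{n\ge m}|A_nf-Af|\big\|^2\le4\big(f,(A_m-A)f\big)\to0\qquad(m\to\infty).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:3}]
Put $Y_t=(F_n(\X_t))_{n\in\N}$. We first show that, for a.e.\ $\sx$, the law of $Y$ on $C([0,\infty);[0,\pi/2]^\N)$ under $P^R_\sx$ converges to its law under $P^\infty_\sx$.

\emph{Identification of the limit.} Let $G^R_\alpha$ and $G^\infty_\alpha$, $\alpha\in\N$, be the resolvents of $\E_R^{\lwr}$ and $\E^{\lwr}$. For an increasing sequence of closed forms with densely defined limit, the resolvents decrease as quadratic forms and converge strongly to the resolvent of the limit \cite{Simon}. So Lemma~\ref{l:max} applies to $A_R=G_\alpha^R$. If $f_R\to f$ boundedly a.e., it follows that $G^R_\alpha f_R\to G^\infty_\alpha f$ boundedly a.e. Indeed, for $R\ge m$,
\[
|G^R_\alpha(f_R-f)|\le\sup_{R'}G^{R'}_\alpha\Big(\sup_{l\ge m}|f_l-f|\Big),
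\]
and the right side decreases to $0$ as $m\to\infty$, by the maximal inequality.

Let $f_1,\dots,f_k$ be monomials in the $F_n$, and let $\alpha_j\in\N$. For $R\le\infty$ the Markov property gives, for a.e.\ $\sx$,
\[
E^R_\sx\int_{[0,\infty)^k}\prod_{j=1}^ke^{-\alpha_jt_j}f_j(\X_{t_1+\dots+t_j})\,dt_1\cdots dt_k
=G^R_{\alpha_1}\big(f_1G^R_{\alpha_2}(f_2\cdots G^R_{\alpha_k}f_k)\big)(\sx).
\]
By induction on $k$, the right side converges a.e.\ to its value at $R=\infty$. The left sides are expectations of countably many bounded continuous functionals of $Y$. They determine the law of $Y$, by uniqueness of Laplace transforms. So it remains to prove tightness.

\emph{Tightness.} For a Borel function $p\ge0$ on $\Cf$ put
\[
w_R[p](\sx)=E^R_\sx\int_0^\infty e^{-t}\Big(1-e^{-\int_0^tp(\X_s)ds}\Big)dt\le1 .
\]
If $p$ is bounded, integration by parts in $t$ and the Feynman--Kac formula give $w_R[p]=A_Rp$, where $A_R$ is now the $1$-resolvent of the form $\E_R^{\lwr}(u,u)+\int pu^2d\mu$. These forms also increase with $R$, so Lemma~\ref{l:max} yields
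\begin{equation}\label{fk}
\big\|\sup_Rw_R[p]\big\|^2\le4\int p\,d\mu .
\end{equation}
By monotone convergence, \eqref{fk} holds for every $p\ge0$.

Fix $F=F_n$, and let $R$ be so large that $F\in\A(O_R)$. Lemma~\ref{l:weak}(3) with $U=O_R$ shows, as in \eqref{mp}, that $M^{[F]}$ and $M^{[F^2]}$ are martingales under $P^R_\sx$ for a.e.\ $\sx$. Hence $M^{[F]}$ has bracket $\int_0^t\Gamma(\X_s)\,ds$, where $\Gamma=L(F^2)-2F\,LF$. The function $q=|LF|+\Gamma\in L^1(\mu)$ does not depend on $R$. Put $q_k=q1_{\{q>k\}}$. By \eqref{fk}, $\sup_Rw_R[q_k]$ decreases to $0$ a.e. So for a.e.\ $\sx$,
\[
\lim_{k\to\infty}\sup_RP^R_\sx\Big(\int_0^Tq_k(\X_s)\,ds>\varepsilon\Big)=0\quad\text{for all }T,\varepsilon>0 .
\]
Since $q\le k+q_k$, the drift and the bracket of $F(\X_t)$ are tight in $C([0,\infty);\R)$. Then $M^{[F]}$ is tight too, being a Brownian motion run at its bracket. Thus each coordinate of $Y$ is tight, and the laws of $Y$ converge.

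\emph{Labels.} Fix such an $\sx$. By Skorokhod's representation theorem, followed by conditional sampling of the labeled paths, we can realize $\mathbf{X}^R$ and $\mathbf{X}$ with laws $P^R_\sx$ and $P^\infty_\sx$ so that a.s.\ $Y^R\to Y$ locally uniformly. Fix $i$ and $T$. The particles of $\mathbf{X}$ stay in $O$, do not collide, and satisfy \textbf{(NBJ)}. So for small $\delta>0$ and all $t\le T$, the closed ball of radius $\delta$ about $X^i_t$ lies in $O$ and contains no other particle.

Suppose that $\sup_{t\le T}|X^{R,i}_t-X^i_t|\ge\delta$ for infinitely many $R$. The two paths are continuous and start at the same point. So along a subsequence there are times $t_R\to t$ with $X^{R,i}_{t_R}\to z$ and $|z-X^i_t|=\delta$. Then $z\in O$ is not an atom of $\X_t$, and we can choose $W_n\ni z$ with $\X_t(W_n^*)=0$. Now $F_n(\X^R_{t_R})\ge\arctan1$ for large $R$ in the subsequence, while $F_n(\X_t)=0$. This contradicts $Y^R\to Y$. Hence a.s.\ $X^{R,i}\to X^i$ locally uniformly for every $i$.
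\end{proof}

\section{Concluding remarks and a question}\label{s:7}

\noindent\textbf{1.} Our hypotheses are a subset of those in \cite{KOT}. The results therefore apply to all the examples treated there, and no cut-off coefficients have to be constructed for them.

\smallskip\noindent\textbf{2.} Section~\ref{s:4} applies unchanged to any Dirichlet form $(\E',\D')$ that extends the upper form and satisfies $\E'(F,g)=-\int g\,LF\,d\mu$ for $F\in\A(O)$ and bounded $g\in\D'$. Under the hypotheses of Theorem~\ref{t:2}, the upper form is thus the only such form. Within this class of extensions, this gives a sufficient condition of the kind requested in \cite[Question 2]{KOT}.

\smallskip\noindent\textbf{3.} Assumption \textbf{(A3)} is what allows us to read the labels from the unlabeled path. For the upper form, labeled solutions are constructed in \cite{SO} even when collisions occur.

\smallskip\noindent\textbf{Question.} For $S=\R^d$, does every form between $\E^{\upr}$ and $\E^+$ give a family of weak solutions when \textbf{(A3)} is dropped?

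\end{document}
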